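\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\bowtie$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\pv}{\operatorname{p.v.}}

\title{\large Normally hyperbolic anisotropic Einstein data\\ of high degree and large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Time symmetric initial data for the Einstein equations are Riemannian 3-manifolds whose scalar curvature $R$ is prescribed by a nonnegative mass density. For metrics $g=u^2dr^2+r^2\omega$ on $[r_0,1)\times S^2$, with $\omega$ round, this constraint is a parabolic equation for $u$; see Bartnik \cite{Bar}. The isotropic choice $R=(\lambda+2)/r^2$, with a parameter $\lambda>0$, leads to
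\begin{equation}
2r\partial_ru=u^2\Delta u+u+\tfrac\lambda2u^3 .
\end{equation}
Throughout we write $\mu=\lambda/2$ and $\lambda_n=n(n+1)$. The substitution
\begin{equation}\label{resc}
u=\bigl(\mu(1/r-1)\bigr)^{-1/2}\,\nu,\qquad t=-\lambda^{-1}\log(1-r)
\end{equation}
produces the rescaled equation
\begin{equation}\label{flow}
\partial_t\nu=\nu^2\bigl(\Delta\nu+\mu(\nu-1/\nu)\bigr),\qquad \nu>0 .
\end{equation}
Its equilibria describe self-similar blow-up of $u$ at a minimal surface $r=1$, up to which the metric itself stays regular \cite{Sm,FHS}. The equilibrium $\nu\equiv1$ is isotropic. All others are anisotropic.

The linearization of (\ref{flow}) at an equilibrium is $\nu^2L$, where
\[
L=\Delta+\mu(1+\nu^{-2}).
\]
It is self-adjoint for the weight $\nu^{-2}$, and has the same kernel and the same number of positive eigenvalues as $L$. This number is the \emph{Morse index}. We call $\nu$, or its $O(3)$-orbit, \emph{normally hyperbolic} if $\ker L$ is the tangent space of that orbit.

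Fiedler, Hell and Smith \cite{FHS} constructed local branches of anisotropic equilibria which bifurcate from $\nu\equiv1$ at $\lambda=\lambda_\ell$. Their main theorem gives normal hyperbolicity, Morse indices and heteroclinic orbits for the degrees $\ell\le4$, that is, for $\lambda$ close to $2,6,12,20$. It rests on the case by case analysis of Chossat, Lauterbach and Melbourne \cite{CLM}. Later Lappicy \cite{La1,La2} described axisymmetric global attractors for dissipative, uniformly parabolic equations with hyperbolic equilibria. Equation (\ref{flow}) is neither dissipative nor uniformly parabolic, and is left open in \cite{La2}. Saccon \cite{Sa} studied the same stationary equation for radial functions on a Euclidean ball. He found global branches and related their large solutions to a linear eigenvalue problem. Lemma \ref{curve} and the leading order of Proposition \ref{infty} below are spherical counterparts of his results.

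Our results are Theorems \ref{even}, \ref{odd}, \ref{het} and Corollary \ref{count}. They say the following.
\begin{itemize}
\item[(A)] For \emph{every even} $\ell=2k\ge2$ the axisymmetric branch is normally hyperbolic near its bifurcation point. It continues to a global analytic curve which reaches infinite amplitude at $\lambda=2k(k+1)$, and normal hyperbolicity fails only at isolated points of that curve.
\item[(B)] For \emph{all but finitely many odd} $\ell$, the branch with isotropy $D^d_{2\ell}$ is a subcritical, normally hyperbolic pitchfork of Morse index $\ell^2+1$.
\item[(C)] For \emph{every} $\lambda>24$, and for $\lambda\in(4,6)\cup(12,20)$, there is an anisotropic equilibrium with a heteroclinic orbit to the isotropic one. The number of group orbits of equilibria is at least $\frac{\sqrt2-1}2\sqrt\lambda-\frac32$.
\end{itemize}

The proof of (A) is not local. A local proof would have to exclude, for all $\ell$, coincidences between Clebsch-Gordan coefficients. Instead we observe that an eigenvalue which vanishes identically near the bifurcation point must vanish along the whole curve. At infinite amplitude this forces a linear form in logarithms of algebraic numbers to take a nonzero rational value, contrary to Baker's theorem.

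Section 2 constructs the global curves and Section 3 analyzes their far ends. Sections 4 and 5 treat even and odd degrees. Section 6 constructs the heteroclinic orbits. In Section 7 we return to the metrics and list what remains open.

\section{Global axisymmetric branching}

Let $\vartheta$ be the polar angle and $\varphi$ the azimuth. We put $x=\cos\vartheta=-\tanh\xi$, write a prime for $d/d\xi$, and abbreviate $h=\mu\sech^2\xi$. Axisymmetric equilibria with value $a$ at the north pole solve
\begin{equation}\label{ode}
\nu''+h(\nu-1/\nu)=0,\qquad\nu(-\infty)=a>0 .
\end{equation}
Along solutions of this differential equation we have
\begin{equation}\label{energy}
\mathcal E:=\tfrac12\nu_\vartheta^2+\mu\bigl(\tfrac12\nu^2-\log\nu\bigr)>\tfrac12\nu_\vartheta^2,
\qquad \mathcal E_\vartheta=-\nu_\vartheta^2\cot\vartheta .
\end{equation}
Hence $\mathcal E$ does not increase as we move towards the equator, and $\mathcal E\sin^2\vartheta$ does not increase as we move away from it. Near $\xi=-\infty$, problem (\ref{ode}) is a Volterra equation which can be solved by contraction. By (\ref{energy}) its solution $\nu_a$ exists and is positive on $\R$. It is analytic in $(a,\mu)\in(0,\infty)^2$. So is $f=(\nu_a-1)/(a-1)$, which solves
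\begin{equation}\label{quot}
f''+h(1+1/\nu_a)f=0,\qquad f(-\infty)=1 .
\end{equation}
If $f'(0)=0$, then $\nu_a$ is even in $\xi$ and is a smooth equilibrium on $S^2$. For $k\ge1$ define
\[
Z_k=\{(a,\mu):\ f'(0)=0\text{ and $f$ has exactly $2k$ zeros}\}.
\]
Zeros of $f$ are simple. Therefore $Z_k$ is open and closed in the analytic set $\{f'(0)=0\}$. For $a\neq1$ the corresponding equilibria have isotropy exactly $O(2)\oplus\mathbb Z_2^c$, a maximal closed subgroup of $O(3)$. We continue them analytically, in the manner of Dancer; see \cite{BT}.

\begin{lemma}\label{curve}
There is a real analytic curve $\R\ni s\mapsto(a(s),\mu(s))\in Z_k$ with $2\mu(0)=\lambda_{2k}$ such that $a(s)-1$ has the sign of $s$, and $a(s)\to\infty$ for $s\to+\infty$. At all points of $Z_k$ with $a\ge1$ we have $1<\mu<\lambda_{2k}$.
\end{lemma}

\begin{proof}
By (\ref{quot}), zero is the $(2k+1)$-st axisymmetric eigenvalue of $-\Delta-\mu(1+1/\nu_a)$. This gives $\mu<\lambda_{2k}$. The first nodal domain of $f$ is a cap strictly inside a hemisphere, so its first Dirichlet eigenvalue exceeds $2$. For $a\ge1$ we have $\mu(1+1/\nu_a)\le2\mu$ on that cap. Hence $\mu>1$.

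The only point of $Z_k$ with $a=1$ is $2\mu=\lambda_{2k}$, where $f$ is the Legendre polynomial $P_{2k}(x)$. There $f(0)\,\partial_\mu f'(0)=-2\int_0^1f^2dx\ne0$, so $Z_k$ is locally a graph over $a$.

By Puiseux's theorem, $Z_k$ is a finite union of analytically parametrized arcs near each of its nonisolated points. Separating these arcs yields an analytic 1-manifold without boundary and a proper analytic map from it to $Z_k$. Take the component through $a=1$. On it $a-1$ vanishes exactly once, and changes sign. Thus the component is a line rather than a circle. Properness and the bounds on $\mu$ force $a\to\infty$ at the end where $a>1$.
\end{proof}

Near $s=0$ this curve is the local axisymmetric branch of \cite[Section 5]{FHS} for $\ell=2k$, by uniqueness of that branch.

\section{Bifurcation from infinity}

Fix $k$ and consider any sequence in $Z_k$ with $a\to\infty$. We suppress its index and put
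\[
\eps=a^{-2},\qquad\eta=\eps\log(1/\eps),\qquad w=\nu_a/a,\qquad P=P_k(x),\qquad h_0=\lambda_k\sech^2\xi .
\]
Positive constants $c,C$ are independent of $\eps$. The even function $w>0$ solves
\begin{equation}\label{w}
w''+hw=\eps h/w,\qquad w(-\infty)=1 .
\end{equation}
The coefficient of $e^{\pm im\varphi}$ in an element of $\ker L$ is a bounded solution of
\begin{equation}\label{mode}
\psi''=(m^2-\Phi)\psi,\qquad\Phi=h(1+\nu_a^{-2})=h(1+\eps/w^2).
\end{equation}

\begin{proposition}\label{infty}
We have $w\to|P|$ uniformly, the Morse index tends to infinity, and
\begin{equation}\label{muexp}
\mu=\lambda_k\bigl(1+(2k+1)\eps+o(\eps)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The Volterra form of (\ref{w}) provides $X$, independent of $\eps$, such that $3/4\le w\le1$ and $|w'|\le C$ for $|\xi|\ge X$. The function
\[
E=\tfrac12w'^2+h\bigl(\tfrac12w^2-\eps\log w\bigr)
\]
satisfies $|E'|\le2E$. Hence $c\le E\le C$ on $[-X,X]$, and $w,w'$ are bounded. Where $w\ge\eps^4$, the logarithmic term is $O(\eta)$. So there is $c_0\in(0,1/2)$ with
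\begin{equation}\label{slope}
|w'|\ge c_0\quad\text{wherever}\quad\eps^4\le w\le c_0 .
\end{equation}
Where $w\le\eps^4$ we have $w''\ge c\eps^{-3}$.

Thus on each component of $\{w<c_0\}$ the function $w$ decreases to $\eps^4$, stays below that value on one interval of length $O(\eps^3)$, and increases again. We call this interval a \emph{layer}. Each component contains exactly two zeros of $w-\sqrt\eps=(\nu_a-1)/a$. Hence there are exactly $k$ layers, at mutual distances at least $c$. Let $\Omega\subset\R$ be their complement. By (\ref{slope}),
\begin{equation}\label{log}
\int_\Omega h/w\,d\xi\le C\log(1/\eps).
\end{equation}
Across a layer $E$ and $h$ change by $O(\eps^3)$. Therefore $w'$ is replaced by $-w'+O(\eps^3)$.

We undo these reflections. On $\Omega$ let $y=(-1)^jw$, where $j$ counts the layers to the left. Then $y''+hy=\eps h/y$, and $(y,y')$ changes by $O(\eps^3)$ across each layer. Let $p_\mu$ solve $p''+hp=0$, $p(-\infty)=1$. Variation of constants and (\ref{log}) give
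\[
|y-p_\mu|+|y'-p_\mu'|\le C\eta\quad\text{on }\Omega\cap(-\infty,X].
\]
If $\mu\to\mu_\infty$ along a subsequence, it follows that $p_{\mu_\infty}^2$ is even. So $p_{\mu_\infty}$ is bounded, which means $p_{\mu_\infty}=P_n$ and $\mu_\infty=\lambda_n$ for some $n$. The layers converge to distinct zeros of $P_n$, and by (\ref{slope}) every zero is such a limit. Thus $n=k$. This proves $\mu\to\lambda_k$ and $w\to|P|$.

Next integrate $(Py'-P'y)'$ over $\Omega$. With the measure $dx=\sech^2\xi\,d\xi$ we get
\[
(\mu-\lambda_k)\int_\Omega Py\,dx=\eps\mu\int_\Omega\frac Py\,dx+O(\eps^3).
\]
The left integral tends to $2/(2k+1)$. By (\ref{log}) we first obtain $\mu-\lambda_k=O(\eta)$, and hence
\begin{equation}\label{close}
|y-P|+|y'-P'|\le C\eta\quad\text{on }\Omega .
\end{equation}
The right integral is then $2+O(\eta\log(1/\eps))$, which proves (\ref{muexp}).

Finally $\Phi\ge\eps^{-4}w''$ in a layer, so that $\int_{-X}^X\Phi\,d\xi\to\infty$. Fix a compactly supported function $\chi(\xi)$ which equals $1$ on $[-X,X]$. For any given $N$, the operator $L$ is eventually positive definite on the span of $\chi\cos m\varphi$, $0\le m\le N$.
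\end{proof}

For $0\le m\le k$ we introduce
\begin{equation}\label{I}
Y=\Bigl(\frac{(k-m)!}{(k+m)!}\Bigr)^{1/2}(1-x^2)^{m/2}\,\frac{d^mP}{dx^m},\qquad
I_{km}=\fp\int_{-1}^1\frac{Y^2}{P^2}\,dx .
\end{equation}
Here $\int_{-1}^1Y^2dx=2/(2k+1)$. The finite part is the constant term, for $\delta\to0$, of the integral over $\{|P|>\delta\}$.

\begin{proposition}\label{obstruction}
Fix an integer $m\ge0$. Suppose that (\ref{mode}) has a bounded solution $\psi\not\equiv0$ for every member of the sequence. Then $m\le k$ and $I_{km}=-2$.
\end{proposition}

\begin{proof}
Normalize $e^{-m\xi}\psi\to1$ at $-\infty$. Bounded solutions are unique up to a factor, so $\psi$ is even or odd. Choose a fixed smooth cutoff $\zeta$ which equals $1$ near the zeros of $P$ and is supported in $(-X,X)\cap\{P'\ne0\}$. On $\Omega$ define
\[
z=(-1)^j\psi,\qquad q=\zeta h/y',\qquad\hat z=z'-\eps qz/y .
\]
Differentiation gives
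\begin{align}
z'&=\hat z+\eps qz/y,\label{sys1}\\
\hat z'&=(m^2-h)z-\eps(1-\zeta)hz/y^2-\eps(qz)'/y,\label{sys2}\\
(qz)'&=\frac{(\zeta h)'+qhy}{y'}\,z+q\hat z-\eps\,\frac{(1-\zeta)hq}{yy'}\,z .\label{sys3}
\end{align}
The coefficients in (\ref{sys3}) are bounded. By (\ref{log}), the coefficients of the system (\ref{sys1}), (\ref{sys2}) therefore differ from those of $z''=(m^2-h_0)z$ by $O(\eta)$ in $L^1(\Omega)$.

We claim that $(z,\hat z)$ changes only by $O(\eps^2)|(z,\hat z)|$ across a layer. The function $\phi=w'\cosh\xi=w_\vartheta$ solves (\ref{mode}) with $m=1$. In a layer we have $\phi'\ge c\eps/w\ge c\eps^{-3}$, and thus $\Phi/\phi'^2\le C/\eps$. Put
\[
H=\psi'/\phi',\qquad W=\phi\psi'-\phi'\psi,\qquad\text{so that}\quad\psi=H\phi-W/\phi' .
\]
Then
\[
W'=(m^2-1)\phi\psi,\qquad H'=\frac{\Phi-1}{\phi'^2}\,W+\frac{m^2-1}{\phi'}\,\psi .
\]
This linear system for $(H,W)$ has coefficients $O(1/\eps)$ on an interval of length $O(\eps^3)$. Its transition matrix is $\mathrm{id}+O(\eps^2)$. At both ends of the layer,
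\[
\psi=H\phi+O(\eps^3)W,\qquad
\psi'-\frac{\eps h}{ww'}\,\psi=\frac W\phi+\bigl(\tanh\xi+O(\eps^4)\bigr)\psi .
\]
The left hand sides are $(-1)^jz$ and $(-1)^j\hat z$. At the two ends $\phi$ is bounded away from zero, and takes opposite values up to $O(\eps^3)$. The claim follows.

Let $Y_0$ solve $Y_0''=(m^2-h_0)Y_0$ with $e^{-m\xi}Y_0\to1$ at $-\infty$. The Volterra equation on $(-\infty,-X]$, followed by Gronwall's inequality, shows
\begin{equation}\label{zclose}
|z-Y_0|+|\hat z-Y_0'|\le C\eta
\end{equation}
on $\Omega\cap(-\infty,X]$. Hence $Y_0$ is even or odd, and therefore bounded. Consequently $m\le k$, and $Y_0$ is a multiple of $Y$. After rescaling $\psi$ we have $Y_0=Y$. By symmetry (\ref{zclose}) holds on all of $\Omega$.

Now integrate $(Y\hat z-Y'z)'$ over $\Omega$, using (\ref{sys1}), (\ref{sys2}) and the claim:
\begin{equation}\label{green}
\frac{\mu-\lambda_k}\eps\int_\Omega Yz\,dx
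+\int_\Omega\frac{(1-\zeta)hYz}{y^2}\,d\xi+\int_\Omega\frac{(qYz)'}y\,d\xi=O(\eps).
\end{equation}
The first term tends to $2\lambda_k$, by (\ref{muexp}). The second tends to $\int(1-\zeta)h_0Y^2/P^2\,d\xi$.

For the third let $S=(\zeta h_0Y^2/P')'$. By (\ref{close}), (\ref{sys3}) and (\ref{zclose}) we have $(qYz)'=Sy'/P'+O(\eta)$ on the support of $\zeta$. In view of (\ref{log}), the third term equals
\[
\int_\Omega\frac S{P'}(\log|y|)'\,d\xi+o(1)=-\int_\Omega\Bigl(\frac S{P'}\Bigr)'\log|y|\,d\xi+o(1).
\]
Here the two boundary terms at a layer cancel up to $O(\eps^3\log(1/\eps))$, because $|y|=\eps^4$ at both ends. By (\ref{slope}) the functions $\log|y|$ are uniformly integrable on $\Omega\cap[-X,X]$. So the limit is
\[
-\int\Bigl(\frac S{P'}\Bigr)'\log|P|\,d\xi=\pv\int\frac SP\,d\xi=\fp\int\frac{\zeta h_0Y^2}{P^2}\,d\xi .
\]
The last step is an integration by parts on $\{|P|>\delta\}$, with boundary terms $\mathrm{const}/\delta+O(\delta)$. Altogether (\ref{green}) becomes $\lambda_k(2+I_{km})=0$.
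\end{proof}

\section{Normal hyperbolicity in every even degree}

We use the following theorem of Baker \cite[Theorem 2.2]{Ba}. If $\alpha_j\neq0$ and $\beta_j$ are finitely many algebraic numbers, then $\sum\beta_j\log\alpha_j$ is either zero or transcendental.

\begin{lemma}\label{baker}
If $0\le m\le k$ and $m\ne1$, then $I_{km}\ne-2$.
\end{lemma}

\begin{proof}
Both $Y^2$ and $P^2$ are polynomials in $x$ of degree $2k$ with rational coefficients. Let $x_1,\dots,x_k$ be the zeros of $P$. Then
\[
\frac{Y^2}{P^2}=\rho_m+\sum_j\Bigl(\frac{A_j}{(x-x_j)^2}+\frac{B_j}{x-x_j}\Bigr),\qquad
\rho_m=\frac{(-1)^m\,k!^2}{(k-m)!\,(k+m)!},
\]
where $A_j=Y(x_j)^2/P_x(x_j)^2$ and the $B_j$ are algebraic. Hence
\[
I_{km}=2\rho_m-\sum_j\frac{2\,Y(x_j)^2}{(1-x_j^2)P_x(x_j)^2}+\sum_jB_j\log\frac{1-x_j}{1+x_j}.
\]
The middle sum is the Gauss-Legendre quadrature rule applied to $Y^2-\rho_mP^2$. This polynomial has degree less than $2k$, so the rule is exact and gives $2(1-\rho_m)/(2k+1)$. We arrive at
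\[
2+I_{km}=\frac{4\bigl(k+(k+1)\rho_m\bigr)}{2k+1}+\sum_jB_j\log\frac{1-x_j}{1+x_j}.
\]
Now $\rho_1=-k/(k+1)$, and $|\rho_m|$ decreases strictly with $m$. For $m\ne1$ the first term is therefore a nonzero rational number. By Baker's theorem the second term cannot cancel it.
\end{proof}

\begin{theorem}\label{even}
Let $\ell=2k\ge2$. The axisymmetric branch which bifurcates at $\lambda_\ell$ is part of a real analytic curve $(\lambda(s),\nu(s))$, $s\in\R$, of equilibria of (\ref{flow}), with $\lambda(0)=\lambda_\ell$, $\nu(0)\equiv1$, and with the following properties.
\begin{itemize}
\item[(i)] For $s\ne0$ the isotropy is $O(2)\oplus\mathbb Z_2^c$, and $\nu(s)-1$ has exactly $\ell$ nodal circles.
\item[(ii)] For $s\to+\infty$ the polar value $a$ and the Morse index tend to infinity, $\nu/a\to|P_k|$ uniformly, and
\[
\lambda=2k(k+1)\bigl(1+(2k+1)a^{-2}+o(a^{-2})\bigr).
\]
\item[(iii)] The equilibrium $\nu(s)$ is normally hyperbolic for all $s$ outside a closed discrete subset of $\R$. In particular this holds for all small $s\ne0$.
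\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{curve} and Proposition \ref{infty} give (i) and (ii). Let $\psi_m$ be the solution of (\ref{mode}) at $\nu(s)$ with $e^{-m\xi}\psi_m\to1$ at $-\infty$. The function
\[
d_m(s)=\psi_m(0)\,\psi_m'(0)
\]
is real analytic on $\R$. It vanishes precisely if $\psi_m$ is odd or even, that is, if (\ref{mode}) has a nontrivial bounded solution. For $m\ne1$, Proposition \ref{obstruction} and Lemma \ref{baker} show that $d_m(s)\ne0$ for all large $s$. Hence the zeros of $d_m$ are isolated.

A bounded solution also requires $m^2\le\sup\Phi$. On a compact $s$-interval only finitely many $m$ can therefore contribute to $\ker L$. So, outside a closed discrete set, only $m=1$ does. Its contribution is spanned by $\nu_\vartheta\cos\varphi$ and $\nu_\vartheta\sin\varphi$, and is the tangent space of the group orbit.
\end{proof}

The exceptional set in (iii) cannot be omitted. It is infinite, because the Morse index is unbounded.

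\begin{corollary}\label{count}
For each integer $k\geq1$ with $2k(k+1)<\lambda<2k(2k+1)$ there is an equilibrium such that $\nu-1$ has $2k$ nodal circles. Such $k$ exist for all $\lambda\in(4,6)\cup(12,20)\cup(24,\infty)$, and their number is at least $\frac{\sqrt2-1}2\sqrt\lambda-\frac32$. Outside a countable set of $\lambda$, all these equilibria can be chosen normally hyperbolic.
\end{corollary}

\begin{proof}
The first and last claims follow from Theorem \ref{even} and the intermediate value theorem. The intervals for $k$ and $k+1$ overlap as soon as $k\ge3$. Every integer between $\sqrt\lambda/2$ and $\sqrt{\lambda/2}-1/2$ is admissible.
\end{proof}

\section{Normal hyperbolicity in large odd degree}

Let $\ell\ge3$ be odd. We write $Y_m=Y_{\ell m}$, $|m|\le\ell$, for the orthonormal complex spherical harmonics, $V_n$ for the space of harmonics of degree $n$, and $\Pi_n$ for the projection onto it. The function $\mathbf e=\sqrt2\operatorname{Re}Y_\ell$ spans the fix space in $V_\ell$ of its isotropy $D^d_{2\ell}$, the symmetry group of a prism over the regular $\ell$-gon. By \cite[Section 5]{FHS} there is a local branch $\nu(s)=1+s\mathbf e+O(s^2)$ with this isotropy. For antipodally even functions define
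\[
B(F,G)=\sum_{n\ \mathrm{even}}\frac{\lambda_n}{\lambda_\ell-\lambda_n}\langle\Pi_nF,\Pi_nG\rangle ,
\]
and put
\begin{gather*}
a_M=B(|Y_\ell|^2,|Y_{M-\ell}|^2),\qquad b_M=B(Y_\ell Y_{M-\ell},Y_\ell Y_{M-\ell}),\qquad0\le M\le2\ell,\\
Q=B(\mathbf e^2,\mathbf e^2)=b_0+\tfrac12b_{2\ell},\qquad\sigma_M=a_M+b_M+b_{2\ell-M}-Q .
\end{gather*}

\begin{lemma}\label{reduce}
Assume $Q<0$, and $\sigma_M>0$ for $2\le M\le\ell$. Then $\lambda'(0)=0>\lambda''(0)$. For small $s\ne0$, the equilibrium $\nu(s)$ is normally hyperbolic with Morse index $\ell^2+1$.
\end{lemma}

\begin{proof}
Equilibria $\nu=1+v$ are the critical points of
\[
\int_{S^2}\tfrac12|\nabla v|^2-\lambda\bigl(\tfrac12v^2-\tfrac16v^3+\tfrac18v^4\mp\dots\bigr).
\]
Lyapunov-Schmidt reduction to $f\in V_\ell$ gives $v=f+\frac\lambda2(\Delta+\lambda)^{-1}f^2+O(\|f\|^3)$. The reduced functional is analytic and even, and equals
\[
\tfrac12(\lambda_\ell-\lambda)\|f\|^2+\tfrac18\lambda_\ell B(f^2,f^2)+O\bigl(|\lambda-\lambda_\ell|\,\|f\|^4+\|f\|^6\bigr).
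\]
The reduction preserves the nullity of the Hessian and lowers its index by $\dim(V_0\oplus\dots\oplus V_{\ell-1})=\ell^2$. Along the branch, $\lambda=\lambda_\ell(1+\frac12Qs^2+o(s^2))$.

Let $f$ be a real unit vector in the span of $Y_{\pm(\ell-M)}$, $1\le M\le\ell$. Different azimuthal wave numbers are orthogonal for $B$. Hence the second derivative of the quartic form at $\mathbf e$ in the direction $f$ is
\[
4B(\mathbf e^2,f^2)+8B(\mathbf ef,\mathbf ef)=4(a_M+b_M+b_{2\ell-M}),
\]
and there are no mixed terms between different $M\in\{0,\dots,\ell\}$. After division by $\lambda_\ell s^2/2$, the reduced Hessian thus converges to a form with eigenvalue $2Q$ on $\mathbf e$ and eigenvalue $\sigma_M$ on these spans. The three directions given by $\operatorname{Im}Y_\ell$ and by $M=1$ are tangent to the group orbit. On their complement the limit form is nondegenerate of index one. This proves the lemma.
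\end{proof}

We recall the Clebsch-Gordan expansion; see \cite[Chapters 3 and 4]{Ed}. Let $c_j=4^{-j}\binom{2j}j$. For even $n\le2\ell$,
\begin{equation}\label{gaunt}
\|\Pi_n(Y_mY_{m'})\|^2=\frac{(2\ell+1)^2}{4\pi}\,T_n\,p(n),\qquad
T_n=\frac{c_{n/2}^2\,c_{\ell-n/2}}{(2\ell+n+1)\,c_{\ell+n/2}} .
\end{equation}
The squared Clebsch-Gordan coefficients $p(n)$ depend on $m,m'$ and form a probability distribution on all integers $0\le n\le2\ell$. For $Y_\ell Y_{M-\ell}$ it is
\[
p_M(n)=\frac{(2n+1)\,(2\ell)!\,(2\ell-M)!\,(n+M)!}{(2\ell+n+1)!\,(2\ell-n)!\,M!\,(n-M)!},\qquad M\le n\le2\ell .
\]
Put $\tau=(2\ell+1)^2T_{2\ell}/4\pi$. We also need Dawson's integral
\[
D(z)=e^{-z^2}\int_0^ze^{y^2}dy=\frac1{2\sqrt\pi}\,\pv\int_\R\frac{e^{-y^2}}{z-y}\,dy,\qquad D(\pm\infty)=0 .
\]
It satisfies $|D|<0.542$; see \cite[Section 7.1]{AS}.

\begin{lemma}\label{limits}
Let $\ell\to\infty$ through odd values, and let $M/\ell\to\beta\in[0,2]$. Then $a_M/\tau\to0$. Moreover:
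\begin{itemize}
\item[(i)] if $2\ell-M=d$ is constant, then $b_M/\tau\to-\frac43c_d$;
\item[(ii)] if $\beta\ne1/2$ and $2\ell-M\to\infty$, then $b_M/\tau\to0$;
\item[(iii)] if $\beta=1/2$, then $\limsup|b_M|/\tau\le\frac23\sqrt{8/\pi}\,\max|D|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $b_M/\tau=\sum_nK_np_M(n)$, where $K_n=\lambda_nT_n/((\lambda_\ell-\lambda_n)T_{2\ell})$ for even $n$, and $K_n=0$ for odd $n$. From $c_j=(\pi j)^{-1/2}(1+O(1/j))$ we obtain
\begin{gather}
|K_n|\le\frac{Cn}{|\ell-n|\sqrt{2\ell-n+1}},\qquad K_{2\ell-2j}\to-\tfrac43c_j\quad(j\text{ fixed}),\label{K1}\\
K_n=\sqrt{\frac{8\ell}{3\pi}}\,\frac1{\ell-n}+O(\ell^{-1/2})\qquad(|n-\ell|\le\ell/4),\label{K2}
\end{gather}
for even $n$. Consider the quotient
\[
R(n)=\frac{p_M(n+1)}{p_M(n)}=\frac{2n+3}{2n+1}\cdot\frac{2\ell-n}{2\ell+n+2}\cdot\frac{n+M+1}{n-M+1}.
\]
All three factors are nonincreasing, and $\log R$ decreases by at least $1/(2\ell)$ per step. If $p_M$ is maximal at $n_0$, it follows that
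\begin{equation}\label{tail}
p_M(n)\le Cp_M(n_0)\,e^{-(n-n_0)^2/8\ell}.
\end{equation}
The formula for $R$ also shows $n_0/\ell\to\sqrt{2\beta}$. Since $|K_n|\le C\sqrt\ell$, the range $|n-n_0|>\ell^{2/3}$ is negligible in all sums below.

If $\beta\notin\{1/2,2\}$, then $K_n=O(\ell^{-1/2})$ in the remaining range. This proves (ii) for such $\beta$. Likewise $\sum K_n^2p_0(n)\to0$. By (\ref{gaunt}) and the Cauchy-Schwarz inequality, $(a_M/\tau)^2$ is bounded by this sum, for every $M$.

Let $\beta=2$ and $d=2\ell-M$. Then $R(2\ell-j)=(1+o(1))\,j/(d-j+1)$ for $1\le j\le d$. If $d$ is constant, the distribution of $j=2\ell-n$ converges to the binomial one. The limit of $b_M/\tau$ is then
\[
-\tfrac43\sum_i2^{-d}\binom d{2i}c_i=-\frac4{3\pi}\int_0^\pi\Bigl(\frac{1+\cos\alpha}2\Bigr)^dd\alpha=-\tfrac43c_d .
\]
If $d\to\infty$, the probability of each fixed $j$ tends to zero. Since $|K_{2\ell-j}|\le C(j+1)^{-1/2}$ for $j\le d$, the limit is zero. This completes (i) and (ii).

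Finally let $\beta=1/2$. For $|n-n_0|\le\ell^{2/3}$ the derivative of $\log R$ is $-(8/3+o(1))/\ell$, and $\log R(n_0)=O(1/\ell)$. Put $\kappa=\sqrt{3\ell/4}$. Together with (\ref{tail}) this gives
\[
\kappa\,p_M(n)-\pi^{-1/2}e^{-(n-n_0)^2/\kappa^2}\to0,\qquad|p_M(n+1)-p_M(n)|\le C/\ell,
\]
uniformly in $n$. Pass to a subsequence with $(\ell-n_0)/\kappa\to z\in[-\infty,\infty]$, and insert (\ref{K2}). Pairing $n$ with $2\ell-n$ shows that the terms with $|n-\ell|\le\delta\kappa$ contribute $O(\delta)+o(1)$. The other terms form a Riemann sum of mesh $2/\kappa$, dominated by means of (\ref{tail}). Letting $\ell\to\infty$ and then $\delta\to0$ yields $b_M/\tau\to\frac23\sqrt{8/\pi}\,D(z)$.
\end{proof}

\begin{theorem}\label{odd}
There is $\ell_0$ such that, for every odd $\ell\ge\ell_0$, the branch with isotropy $D^d_{2\ell}$ at $\lambda_\ell$ is a nondegenerate subcritical pitchfork. For small $s\ne0$ its equilibria are normally hyperbolic with Morse index $\ell^2+1$.
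\end{theorem}

\begin{proof}
Lemma \ref{limits} gives $Q/\tau\to-2/3$. Take any sequence of pairs $2\le M\le\ell$ with $\ell\to\infty$. We may assume that $M/\ell\to\beta$, and that $M$ is constant or tends to infinity. For constant $M$,
\[
\sigma_M/\tau\to\tfrac23-\tfrac43c_M\ge\tfrac23-\tfrac43c_2=\tfrac16 .
\]
For $M\to\infty$ and $\beta\neq1/2$ the limit is $2/3$. For $\beta=1/2$,
\[
\liminf\sigma_M/\tau\ge\tfrac23\bigl(1-0.542\sqrt{8/\pi}\bigr)>0.08 .
\]
Hence Lemma \ref{reduce} applies for all large odd $\ell$.
\end{proof}

\section{Heteroclinic orbits far from bifurcation}

\begin{theorem}\label{het}
Let $k\ge1$ and $2k(k+1)<\lambda<2k(2k+1)$. Let $a_*$ be the least $a>1$ with $(a,\mu)\in Z_k$, and put $\nu_*=\nu_{a_*}$. Then (\ref{flow}) has a solution on $\R\times S^2$, bounded above and below by positive constants, such that
\[
\nu(t)\to\nu_*\quad(t\to-\infty),\qquad\nu(t)\to1\quad(t\to+\infty)\qquad\text{in }C^\infty(S^2).
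\]
\end{theorem}

The number $a_*$ exists by Theorem \ref{even}, since $Z_k$ is closed and $(1,\mu)\notin Z_k$. We first connect $\nu_*$ to $1$ in a truncated equation. This is an instance of the principle that adjacent equilibria are connected \cite{BF,La1}; we include a proof because hyperbolicity is not available. We then show that the connecting orbit never meets the truncation.

All functions in this section are axisymmetric. We use the zero number theorem of Angenent \cite{An}, extended to the poles in \cite{CP,La1}. Let $w\not\equiv0$ solve
\begin{equation}\label{lin}
w_t=\alpha\Delta w+cw,\qquad\alpha>0,
\end{equation}
with smooth coefficients. Then the number of zeros of $w(t)$ in $0\le\vartheta\le\pi$ is finite after the initial time, does not increase, and drops whenever there is a multiple zero. A zero at a pole counts as multiple. The same holds if a pole is replaced by a circle on which $w$ never vanishes. For parabolic regularity we refer to \cite{Li}.

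We fix some constants. Let $\mathcal E_*$ be the maximum of the expression $\mathcal E$ in (\ref{energy}) over $S^2$ and over the functions $\nu^\tau=1+\tau(\nu_*-1)$, $0\le\tau\le1$. Let $p$ be the regular solution of $\Delta p+2\mu p=0$ with value $1$ at $\vartheta=0$. Choose $\vartheta_1\in(0,\pi/2)$ such that $3/4\le p\le1$ on $[0,\vartheta_1]$. Choose $A>1$ such that
\begin{equation}\label{A}
\mu\bigl(\tfrac12\nu^2-\log\nu\bigr)\le\mathcal E_*/\sin^2\vartheta_1\quad\Longrightarrow\quad1/A<\nu<A,
\end{equation}
and put $\delta=\frac12e^{-16A}$. Let $\chi$ be smooth, equal to $1$ on $[\delta,2A]$, monotone on either side of this interval, and supported in $(\delta/2,3A)$. The truncated equation is
\begin{equation}\label{trunc}
\nu_t=\nu^2\bigl(\Delta\nu+\nu G(\nu)\bigr),\qquad G(\nu)=\mu\chi(\nu)(1-\nu^{-2}).
\end{equation}
Note that $G\le\mu$ and $\nu^3G_\nu\le2\mu$. The interval $[\delta/2,3A]$ is invariant, and (\ref{trunc}) is uniformly parabolic there.

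\begin{lemma}\label{conn}
Equation (\ref{trunc}) has an even solution on $\R\times S^2$ with values in $[\delta/2,3A]$ and $1\le\nu(t,0)\le a_*$, which converges smoothly to $\nu_*$ for $t\to-\infty$ and to $1$ for $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_k\in(0,\pi/2)$ be the northern zeros of $\nu_*-1$. This function is the product of a smooth positive function $\varrho$ and an even polynomial in $\cos\vartheta$ of degree $2k$. Let $\mathcal P$ be the $(k+1)$-dimensional space of products of $\varrho$ with even polynomials of degree at most $2k$. Choose an increasing diffeomorphism $\Psi:\R\to(\delta/2,3A)$ with $\Psi(v)=1+v$ whenever $1/A\le1+v\le A$.

For $T>0$ and $e\in\mathcal P$, let $\nu[e]$ solve (\ref{trunc}) with value $\Psi(e)$ at $t=-T$. Both $1$ and $\nu_*$ are of this form. Define
\[
\mathcal F(e)=\bigl(\nu[e](0,0),\ \nu[e](T,\theta_1),\dots,\nu[e](T,\theta_k)\bigr)\in\R^{k+1}.
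\]
Suppose that an even solution $w$ of (\ref{lin}) starts from a positive function times a nonzero element of $\mathcal P$, and vanishes at all $(T,\theta_j)$. It has at most $2k$ zeros initially and at least $2k$ finally. Hence
\begin{equation}\label{star}
w(t)\text{ has exactly $2k$ zeros, and }w(t,0)\ne0,\qquad\text{for }|t|<T .
\end{equation}
Applied to the linearized equation, (\ref{star}) shows that $\mathcal F$ is a local diffeomorphism. Starting at $e=0$, we lift the segment $(b,1,\dots,1)$, $1\le b\le b_0:=(1+a_*)/2$. For $b>1$ we may apply (\ref{star}) to $\nu[e]-1$ and to $\nu[e]-\nu_*$, and obtain
\begin{equation}\label{pole}
1<\nu[e](t,0)<a_*\qquad\text{for }|t|<T .
\end{equation}

The lift reaches $b_0$ provided it stays bounded. Suppose instead that $\|e_n\|\to\infty$ along it, and that $e_n/\|e_n\|$ converges. Then $\Psi(e_n)$ converges to a constant $\gamma\in\{\delta/2,3A\}$, locally uniformly on a punctured polar cap. In stereographic coordinates $X\in\R^2$ on the cap, $\nu^2\Delta=\alpha\Delta_X$ with fixed bounds $0<\alpha_0\le\alpha\le\alpha_1$. With $s=t+T$ and $\eps>0$ consider
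\[
\bar w=C\Bigl(\frac\eps{s+\eps}\Bigr)^{\alpha_0/\alpha_1}\exp\Bigl(-\frac{|X|^2}{4\alpha_1(s+\eps)}\Bigr)+C|X|^2+C's .
\]
The first term is a supersolution for $\partial_t-\alpha\Delta_X$. Take $C>3A$ so large that $\bar w\ge3A$ on the rim of the cap, and $C'\ge4\alpha_1C+\sup|\nu^3G|$. For fixed $\eps$ and large $n$, comparison gives $|\nu[e_n]-\gamma|\le\bar w$. At the pole $\bar w$ becomes arbitrarily small if we choose first $s$ and then $\eps$ small. This contradicts (\ref{pole}).

Now take $b=b_0$ and let $T\to\infty$. A subsequence converges to an entire solution $\nu$ with $\nu(0,0)=b_0$ and $1\le\nu(t,0)\le a_*$. Whenever the zeros of $\nu(t)-1$ are simple, there are $2k$ of them. By monotonicity there are $2k$ at all times.

Equation (\ref{trunc}) has the strict Lyapunov function $\int(\frac12|\nabla\nu|^2-\int_1^\nu yG(y)\,dy)$. So both limit sets of $\nu$ are connected and consist of even equilibria with polar value $a\in[1,a_*]$. By (\ref{energy}) and (\ref{A}) these equilibria do not meet the truncation. If $a>1$, then $\nu_a-1$ has simple zeros, hence $2k$ of them, and so $a=a_*$. Thus each limit is $1$ or $\nu_*$. The two limits differ, because $\nu(0,0)=b_0$.

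Suppose that $\nu\to1$ for $t\to-\infty$. Choose $t_n\le-n$ which maximizes $\|\nu(t)-1\|_\infty$ over $t\le-n$. A subsequence of $(\nu(t_n+\cdot)-1)/\|\nu(t_n)-1\|_\infty$ converges to a nonzero solution of $w_t=\Delta w+\lambda w$ which is bounded for $t\le0$. Since $\lambda<\lambda_{2k}$, each $w(t)$ is a polynomial in $\cos\vartheta$ of degree less than $2k$. At a time when its zeros are simple, this contradicts the count of $2k$ zeros. The lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{het}:}
It suffices to show $\delta\le\nu\le2A$ for the solution of Lemma \ref{conn}.

First fix $t_0$ and $\vartheta_0\in[\vartheta_1,\pi/2]$. Let $\bar\nu$ solve $\Delta\bar\nu+\bar\nu G(\bar\nu)=0$ on $0<\vartheta<\pi$, with the same value and slope at $\vartheta_0$ as $\nu(t_0)$. Here $G$ is extended by zero to $\R$. The nonlinearity is bounded. At each pole, $\bar\nu$ therefore either extends smoothly or tends to $\pm\infty$. In both cases the zero number theorem applies to $\nu-\bar\nu$, whose number of zeros drops at $t_0$.

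Suppose that all functions $\nu^\tau-\bar\nu$, $0\le\tau\le1$, had only simple zeros. Their number would be independent of $\tau$, and would equal the number of zeros of $\nu(t)-\bar\nu$ for $t$ near both $-\infty$ and $+\infty$. This is incompatible with the drop. Hence $\bar\nu$ shares its value and slope with some $\nu^\tau$ at some $\vartheta_2\in[0,\pi]$. There its energy is at most $\mathcal E_*$. Follow $\bar\nu$ from $\vartheta_2$ to $\vartheta_0$. By the monotonicity noted after (\ref{energy}), we have $\mathcal E\le\mathcal E_*/\sin^2\vartheta_1$ as long as $\bar\nu$ stays in $[1/A,A]$. By (\ref{A}) it never reaches the ends of this interval. We conclude
\[
1/A<\nu(t,\vartheta)<A\qquad\text{for }t\in\R,\ \vartheta_1\le\vartheta\le\pi/2 .
\]

On the cap $\vartheta\le\vartheta_1$ the function $2Ap$ is a supersolution, because $G\le\mu$. It lies above $\nu$ on the rim and for $t\to-\infty$. Thus $\nu\le2A$.

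For the lower bound on the cap we use an Aronson-B\'enilan inequality, as Smith does in \cite{Sm}. The function $z=\nu_t/\nu$ satisfies
\[
z_t=\nu^2\Delta z+2\nu\nabla\nu\cdot\nabla z+2z^2+\nu^3G_\nu z .
\]
The constant $-\mu$ is a subsolution, and $z\to0$ for $t\to-\infty$. Hence $\nu_t\ge-\mu\nu$. Suppose that $\nu(t_0,\vartheta_0)<\delta$, where necessarily $0<\vartheta_0<\vartheta_1$. Then $\nu(t,\vartheta_0)\le1/2$ for $t_0-16A/\mu\le t\le t_0$. On this time interval consider $\beta(t)p$, with $\beta=\frac23+\frac\mu6(t_0-t)$. It is a supersolution on the cap $\vartheta\le\vartheta_0$, since $\beta^3p^2\ge1/6$. It is at least $1/2$ on the rim, and at least $2A$ initially. Comparison gives $\nu(t_0,0)\le2/3$, which contradicts $\nu(t_0,0)\ge1$.
\hfill$\bowtie$

\section{Conclusions and outlook}

Through (\ref{resc}), each equilibrium found above defines an anisotropic self-similar metric with isotropic scalar curvature $(\lambda+2)/r^2$. In the variable $\hat r=\int(1/r-1)^{-1/2}dr$ it reads $g=\mu^{-1}\nu^2d\hat r^2+r^2\omega$, and is smooth up to the minimal surface $r=1$. The heteroclinic orbits of Theorem \ref{het}, suitably shifted in time, give metrics which are arbitrarily close to an anisotropic self-similar one near $r_0$ and become isotropic at $r=1$. Both kinds of data exist for every $\lambda>24$.

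Theorems \ref{even} and \ref{odd} provide a normally hyperbolic branch of maximal isotropy at all but finitely many bifurcation points $\lambda_\ell$. They fall short of the natural final statement, namely that every branch with a one-dimensional fix space is normally hyperbolic. We have not treated the odd degrees $5\le\ell<\ell_0$, nor computed $\ell_0$. For each of these degrees it would suffice to check that the explicit rational numbers $Q/\tau$ and $\sigma_M/\tau$, $2\le M\le\ell$, are nonzero. For $\ell>4$ we also leave open the polyhedral branches, the other dihedral branches, and the odd axisymmetric branches. The argument of Section 4 does not extend to the last of these, because the large solutions of Section 3 cross the value $1$ an even number of times. In even degree our proof shows that the critical eigenvalues are nonzero without determining their signs, so it gives no formula for the Morse index.

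\end{document}
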